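# Wermer maximality for smooth pluriharmonic generators: true in $\mathbb C^2$, false in $\mathbb C^n$ for $n\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izzo, Samuelsson Kalm and Wold proved a version of Wermer's maximality theorem for algebras generated by holomorphic and pluriharmonic functions. It determines the algebra only up to its boundary values. They conjectured that on strictly pseudoconvex domains their hypotheses force the algebra to contain every continuous function. We prove this stronger conclusion in $\mathbb C^2$ for smooth generators, on domains of finite type. We disprove the conjecture in every dimension $n\ge4$, even on the ball and with smooth generators.

## 1. Introduction

### Known results

Let $\Omega\subset\mathbb C^n$ be a bounded domain with $C^1$ boundary and polynomially convex closure. Let $h=(h_1,\dots,h_N)$ be continuous on $\overline\Omega$ and pluriharmonic in $\Omega$. Write $[z,h]_X$ for the uniform algebra on $X$ generated by the coordinates and the $h_j$, and $\mathcal G_h(X)$ for the graph of $h$ over $X$.

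The main theorem of Izzo, Samuelsson Kalm and Wold [ISW, Theorem 1.1], which builds on [SW], says that the following are equivalent.

1. $\mathcal G_h(b\Omega)$ is polynomially convex.
2. $\widehat{\mathcal G_h(b\Omega)}\setminus\mathcal G_h(b\Omega)$ contains no analytic disc.
3. There is no nontrivial analytic disc in $\Omega$ on which all $h_j$ are holomorphic.
4. $[z,h]_{\overline\Omega}=\{\varphi\in C(\overline\Omega):\varphi|_{b\Omega}\in[z,h]_{b\Omega}\}$.

A full analogue of Wermer's theorem would replace condition 4 by
$$[z,h]_{\overline\Omega}=C(\overline\Omega).\tag{$*$}$$
This can be done if $b\Omega$ and $h|_{b\Omega}$ are real-analytic [ISW, Corollary 1.3]; see [I4] for a more general real-analytic theorem. It can fail if $b\Omega$ contains an analytic disc. The following conjecture is stated after Corollary 1.3 of [ISW].

**Conjecture.** If $\Omega$ is strictly pseudoconvex, then conditions 1–3 are equivalent to $(*)$.

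On strictly pseudoconvex domains, Izzo [I1, I2] proved that $A(\Omega)$ and $h$ generate $C(\overline\Omega)$ if $N=n$, $h\in C^1(\overline\Omega)$, and the matrix $(\partial h_j/\partial\bar z_k)$ is invertible throughout $\Omega$. There are also results for $C^1$ generators on the bidisc [SW] and on certain polynomial images of it [GM]. I know of no earlier counterexample to the conjecture, and of no proof for general smooth generators on the ball of $\mathbb C^2$.

### New results

Throughout, "smooth" means $C^\infty$. A smooth boundary in $\mathbb C^2$ has *finite type* if the complex tangential vector fields and their iterated brackets span its tangent space at every point.

**Theorem A.** Let $\Omega\subset\mathbb C^2$ be a bounded domain with smooth boundary of finite type and polynomially convex closure. Let $h_1,\dots,h_N\in C(\overline\Omega)$ be pluriharmonic in $\Omega$ and smooth on $b\Omega$. Then conditions 1–3 are equivalent to $(*)$.

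Strictly pseudoconvex boundaries have finite type, and so do compact real-analytic ones [DF]. Theorem A therefore proves the conjecture for smooth data in $\mathbb C^2$, and contains the case $n=2$ of [ISW, Corollary 1.3].

**Theorem B.** Let $n\ge4$, and let $\Omega\subset\mathbb C^n$ be any bounded domain with smooth boundary. There is a map $h=(h_1,\dots,h_n)$, smooth on $\overline\Omega$ and antiholomorphic in $\Omega$, whose fibres in $\Omega$ are discrete and for which
$$[z,h]_{b\Omega}\ne C(b\Omega).$$
With $(n+1)^2$ functions instead of $n$, one can take $h$ to be an injective immersion of $\Omega$.

These maps satisfy condition 3. So for $n\ge4$ the conjecture fails on *every* smoothly bounded domain to which it applies. In these dimensions "real-analytic" cannot be weakened to "smooth" in [ISW, Corollary 1.3], even on the ball. Nor can "invertible" be weakened to "of rank $n$" in Izzo's theorem.

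The case $n=3$, and the case $n=2$ with non-smooth data, are not settled here.

Both theorems come from a result about flat points. Let $A^\infty(\Omega)$ be the space of holomorphic functions smooth up to the boundary. Such a function is *flat* on a set if it vanishes there together with all its derivatives.

**Theorem C.**

(a) Let $\Omega$ be as in Theorem A, and let $\mu$ be a measure on $b\Omega$ annihilating the polynomials. If some nonzero $F\in A^\infty(\Omega)$ is flat on $\operatorname{supp}\mu$, then $\mu=0$.

(b) Let $\Omega$ be as in Theorem B. There are a nonzero measure $\mu$ on $b\Omega$ annihilating the polynomials and a nonzero $F\in A^\infty(\Omega)$ that is flat on $\operatorname{supp}\mu$.

Part (a) uses Henkin's idea of solving $\bar\partial_b\nu=\mu$ [He]. The use of the essential set in Theorem A follows [I4]. In part (b), cutting out holes with small total boundary is the Swiss cheese idea, used on spheres by Basener [Ba] and Izzo [I3]. Sums of peak functions over nonisotropic nets come from the construction of inner functions [HS, Lø]. The new ingredient is Proposition 5.1. It moves an annihilating measure onto a new variety, while a holomorphic function barely changes and gains one order of vanishing.

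**Notation.** Put $S=b\Omega$. Let $\sigma$ be surface measure on $S$, and $H_z$ the complex tangent space at $z\in S$. Let $\mathcal O$ be the ring of functions holomorphic near $\overline\Omega$.

## 2. Dimension two

Let $\Omega$ be as in Theorem A. It is pseudoconvex, being the interior of a polynomially convex set. Define the tangential Cauchy–Riemann field $\bar L$ on $S$ by
$$d\psi\wedge dz_1\wedge dz_2=(\bar L\psi)\,d\sigma .$$
By Stokes' theorem its transpose is $-\bar L$. We use three published results.

**(F1)** (Christ [C1, C2]; the closed range hypothesis holds by [BS].) Let $\Pi$ be the Szegő projection. For $\psi\in C^\infty(S)$, the function $\Pi\psi$ extends to an element of $A^\infty(\Omega)$, and
$$\psi(x)-\Pi\psi(x)=\int_S k(x,y)\,\bar L\psi(y)\,d\sigma(y).$$
The kernel is smooth off the diagonal. It satisfies $|k(x,y)|\le C\varrho/\sigma(B(x,\varrho))$, where $\varrho$ is the control distance from $x$ to $y$ and $B$ is the control ball. In particular,
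$$\sup_x\int|k(x,y)|\,d\sigma(y)<\infty,\qquad |k(x,y)|\le C|x-y|^{-C}.$$

**(F2)** (Cho [Cho].) Every function in $A^\infty(\Omega)$ is a uniform limit on $\overline\Omega$ of functions in $\mathcal O$. By the Oka–Weil theorem it is then a uniform limit of polynomials.

**(F3)** (O'Farrell–Preskenis–Walsh [OPW].) Let $X$ be a polynomially convex compact set and $X_0\subset X$ a closed subset. Suppose $X\setminus X_0$ is locally contained in totally real submanifolds. Then every continuous function on $X$ vanishing on $X_0$ is a uniform limit of polynomials.

### Proof of Theorem C(a)

Let $K=\operatorname{supp}\mu$. Since $F\not\equiv0$, its zero set in $S$ is $\sigma$-null, and hence so is $K$. Put
$$\nu(y)=\int k(x,y)\,d\mu(x).$$
By (F1), $\nu$ belongs to $L^1(\sigma)$, is smooth off $K$, and satisfies $|\nu|\le C\operatorname{dist}(\cdot,K)^{-C}$. By (F2), $\mu$ annihilates $\Pi\psi$, so
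$$\int\psi\,d\mu=\int\nu\,\bar L\psi\,d\sigma\qquad(\psi\in C^\infty(S)).\tag{2.1}$$
In particular $\bar L\nu=0$ off $K$.

For each $j\ge1$, the function $F\nu^j$ is CR off $K$. By flatness it is $O(\operatorname{dist}(\cdot,K)^p)$ for every $p$. Extend it by zero on $K$. The extension is continuous. It is also weakly CR on $S$: multiply by a cutoff which is $0$ within distance $t$ of $K$, is $1$ beyond distance $2t$, and has gradient $O(1/t)$, and let $t\to0$.

By the Hartogs–Bochner theorem, $F\nu^j$ extends to some $W_j\in A(\Omega)$. The identity $W_jF^{j-1}=W_1^j$ holds on $S$, hence in $\Omega$. So $V=W_1/F$ satisfies $FV^j=W_j$ on $\Omega\setminus\{F=0\}$.

Let $P$ denote the Poisson integral. Since $|W_j|^{1/j}$ is subharmonic,
$$|F|^{1/j}|V|\le\|F\|_\infty^{1/j}\,P[|\nu|]\qquad\text{on }\Omega\setminus\{F=0\}.$$
Letting $j\to\infty$ gives $|V|\le P[|\nu|]$. Hence $V$ extends holomorphically to $\Omega$ and lies in the Hardy space $H^1(\Omega)$. Its boundary value is $\nu$ wherever $F\neq0$, so almost everywhere.

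Boundary values of $H^1$ functions are attained in $L^1$ [St], and are therefore weakly CR. Thus the right side of (2.1) vanishes for all $\psi$, and $\mu=0$. ∎

### Proof of Theorem A

Clearly $(*)$ implies condition 3. Conversely, assume the equivalent conditions 1–4. The $h_j$ are harmonic with smooth boundary values, so they are smooth on $\overline\Omega$.

Let $E$ be the essential set of $\mathcal A=[z,h]_{\overline\Omega}$, that is, the closure of the union of the supports of its annihilating measures. We must show that $E=\emptyset$.

Condition 4 gives $E\subset S$. By the Hahn–Banach theorem, $\mathcal A$ contains every continuous function vanishing on $E$. Together with condition 1, this shows that $\mathcal G_h(E)$ is polynomially convex. Now (F3) gives:

> (†) No nonempty relatively open subset of $E$ has its graph contained in a totally real submanifold. In particular, no such subset lies in a smooth curve.

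Indeed, every annihilating measure would vanish on such a subset.

The Jacobians $J_{ij}=\det\partial(\bar h_i,\bar h_j)/\partial(z_1,z_2)$ belong to $A^\infty(\Omega)$. Near a point where one of them is nonzero, the graph of a smooth extension of $h$ is totally real. So all $J_{ij}$ vanish on $E$. They do not all vanish identically, since otherwise $\mathcal G_h(S)$ would not be polynomially convex [ISW, Proposition 2.1].

**Claim.** If $G\in A^\infty(\Omega)$ vanishes on $E$, then so do $\partial G/\partial z_1$ and $\partial G/\partial z_2$.

Suppose $dG(p)\ne0$ for some $p\in E$. A nonzero complex linear form cannot vanish on a real hyperplane. So one of $\operatorname{Re}G|_S$ and $\operatorname{Im}G|_S$, call it $u$, has $du\ne0$ on a neighbourhood $U$ of $p$ in $S$.

Let $\mathcal I$ be the set of real smooth functions on $U$ that vanish on $E\cap U$. For $v\in\mathcal I$, the differential $dv$ is a real multiple of $du$ at every point of $E\cap U$. Otherwise $E$ would lie locally in the curve $\{u=v=0\}$, contrary to (†).

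In particular $dG|_{TS}$ has real rank one on $E\cap U$. As $dG|_H$ is complex linear, it must vanish there. Hence $du|_H=0$ on $E\cap U$, and then $dv|_H=0$ there for every $v\in\mathcal I$. Thus $\mathcal I$ is invariant under real vector fields with values in $H$, and so under their iterated brackets. Finite type now gives $du(p)=0$. This contradiction proves the claim.

Applying the claim repeatedly, we see that some nonzero $J_{ij}$ is flat on $E$. By Theorem C(a), every annihilating measure of $\mathcal A$ is zero. ∎

## 3. A support function

From now on $n\ge4$, and $\Omega$ is any bounded domain with smooth boundary.

Let $q_0$ be a point of $\overline\Omega$ farthest from the origin. Then $S$ is strongly convex at $q_0$, so $\Omega$ has a smooth defining function $\rho$ whose real Hessian is positive definite near $q_0$. Put
$$a_q(\xi)=\sum\rho_j(q)\xi_j,\qquad b_q(\xi)=\tfrac12\sum\rho_{jk}(q)\xi_j\xi_k,\qquad \mathcal L_q(v,\xi)=\sum\rho_{j\bar k}(q)v_j\bar\xi_k .$$
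Thus $H_q=\ker a_q$. There are a neighbourhood $\Sigma$ of $q_0$ in $S$ and $c>0$ such that, for $q\in\Sigma$, $\xi\in\mathbb C^n$ and $z\in\overline\Omega$,
$$\mathcal L_q(\xi,\xi)-2|b_q(\xi)|\ge c|\xi|^2,\qquad -\operatorname{Re}a_q(z-q)\ge c|z-q|^2.\tag{3.1}$$
For $z$ near $q_0$ the second inequality follows from Taylor's formula. For other $z$ it follows by continuity from the case $q=q_0$, where the enclosing ball gives it.

Put $d(z,q)=|a_q(z-q)|^{1/2}$, so that $|z-q|\lesssim d(z,q)$. The identity
$$a_q(q'-q)=a_q(z-q)-a_{q'}(z-q')+(a_{q'}-a_q)(z-q')$$
gives the quasi-triangle inequality
$$d(q',q)\lesssim d(z,q)+d(z,q')\qquad(z\in\overline\Omega,\ q,q'\in\Sigma).\tag{3.2}$$
For $z\in S$ we have $d(z,q)^2\asymp|z-q|^2+|\operatorname{Im}a_q(z-q)|$. So the sets $B(q,t)=\{z\in S:d(z,q)<t\}$ are the usual nonisotropic balls, and
$$\sigma(B(q,t))\asymp t^{2n}\qquad(0<t\le1).\tag{3.3}$$

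**Lemma 3.1.** There are functions $\ell(\cdot,q)\in\mathcal O$, $q\in\Sigma$, whose derivatives of each order are uniformly bounded on $\overline\Omega$, such that
$$\operatorname{Re}\ell(z,q)\ge0,\qquad|\ell(z,q)|\asymp d(z,q)^2\qquad(z\in\overline\Omega).$$
The derivative $\ell'$ in $z$ satisfies
$$\ell'(z,q)v=-a_z(v)+\mathcal L_z(v,z-q)+O(|z-q|^2|v|).\tag{3.4}$$

*Proof.* Write $\xi=z-q$, $a=a_q(\xi)$ and $b=b_q(\xi)$. For a large constant $A$, put
$$\theta=(1-Aa)^{-1},\qquad \ell=-a-\theta b.$$
Since $\operatorname{Re}a\le0$, we have $|\theta|\le1$ and $|1-\theta|\le1$. Taylor's formula and $\rho(z)\le0$ give
$$2\operatorname{Re}\ell\ge\mathcal L_q(\xi,\xi)+2\operatorname{Re}((1-\theta)b)-C|\xi|^3\ge c|\xi|^2-C|\xi|^3 .$$
So $\operatorname{Re}\ell\gtrsim|\xi|^2$ for $|\xi|\le c/(2C)$, whatever $A$ is. Also $|\theta b|\le C'/A$ by (3.1). Hence for large $A$ the bound $\operatorname{Re}\ell\gtrsim|\xi|^2$ holds for the remaining $\xi$ too.

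Both $|\ell|$ and $|a|$ are $\gtrsim|\xi|^2$, and $|\ell+a|\lesssim|\xi|^2$. Thus $|\ell|\asymp|a|$. Finally,
$$\ell'v=-a_q(v)-\sum\rho_{jk}(q)v_j\xi_k+O(|\xi|^2|v|),$$
and expanding $\rho_j(z)$ about $q$ gives (3.4). ∎

## 4. Annihilating measures

Put $m=n-2\ge2$. Let $G$ be a locally defined holomorphic map to $\mathbb C^m$, and $\chi$ a smooth function on $S$. Define $D(\chi,G)$ by the following identity of forms on $S$:
$$d\chi\wedge dz_1\wedge\dots\wedge dz_n\wedge d\bar G_1\wedge\dots\wedge d\bar G_m=D(\chi,G)\,d\sigma.$$

The forms $dz_j$ span the covectors on $T_zS$ that are complex linear on $H_z$. Hence, for a complex basis $Z_0,\dots,Z_m$ of $H_z$,
$$D(\chi,G)(z)=\kappa\,\det\Big(\bar\partial\chi(Z_j),\ \overline{dG_1(Z_j)},\ \dots,\ \overline{dG_m(Z_j)}\Big)_{j=0}^m.\tag{4.1}$$
Here $\bar\partial\chi$ is the antilinear part of $d\chi|_{H_z}$. The factor $\kappa\neq0$ depends only on $z$ and the basis, and does so continuously.

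Fix $\eta\in C_c^\infty(\mathbb C^m)$ with integral $1$, and put $\eta_t(w)=t^{-2m}\eta(w/t)$. Where $G|_S$ is a submersion, let
$$\delta_G=\lim_{t\to0}\eta_t(G)\,\sigma$$
be the pullback of the Dirac mass. It is a smooth positive measure on the 3-manifold $S\cap\{G=0\}$.

**Definition.** A *datum* is a triple $(f,\gamma,\chi)$ with $f\in\mathcal O^m$, $\gamma\in\mathcal O$ and $\chi\in C_c^\infty(\Sigma)$, such that $df:H_z\to\mathbb C^m$ is onto at every point of $\operatorname{supp}\chi\cap\{f=0\}$. Its *measure* is
$$\mu=\gamma\,D(\chi,f)\,\delta_f .$$

**Lemma 4.1.** The measure of a datum annihilates $\mathcal O$.

*Proof.* For $Q\in\mathcal O$, the form $Q\gamma\,\eta_t(f)D(\chi,f)\,d\sigma$ is the exterior derivative on $S$ of
$$\chi Q\gamma\,\eta_t(f)\,dz_1\wedge\dots\wedge dz_n\wedge d\bar f_1\wedge\dots\wedge d\bar f_m.$$
So its integral is zero. Let $t\to0$. ∎

We also need a transformation rule. If $f_i=u_iG_i$ with $u_i$ holomorphic and zero-free, and $u=\prod u_i$, then
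$$u\,D(\chi,f)\,\delta_f=D(\chi,G)\,\delta_G.\tag{4.2}$$
Indeed, on the zero set $D(\chi,f)=\bar uD(\chi,G)$ and $\delta_f=|u|^{-2}\delta_G$.

## 5. The inductive step

Write $(f)$ for the ideal of $\mathcal O$ generated by $f_1,\dots,f_m$.

**Proposition 5.1.** Let $(f,\gamma,\chi)$ be a datum with measure $\mu\ne0$. Let $l\ge0$ and $k\ge40(l+1)$ be integers, and let $F\in(f)^k$. For all small $r>0$ there are a datum $(f^*,\gamma^*,\chi^*)$, with measure $\mu^*$, and a function $F^*\in(f^*)^{k+1}$ such that, as $r\to0$,
$$F^*\to F\ \text{ in }C^l(\overline\Omega),\qquad \mu^*\to\mu\ \text{ weak}^*,\qquad\|\mu^*\|\to\|\mu\|.$$

*Proof.* Constants may depend on the given datum and on $F,k,l$, but not on $r$. Put
$$\varepsilon=\tfrac1{20},\qquad s=r^{1+\varepsilon},\qquad R=r^{2-6\varepsilon}.$$

### Step 1. Coordinates

Let $M$ be the 3-manifold of points $x\in\Sigma$ where $f(x)=0$ and $df|_{H_x}$ is onto. Put $\tau=\delta_f$ on $M$. Choose an open set $M_0\Subset M$ containing $\operatorname{supp}\chi\cap\{f=0\}$.

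For $x\in M$, let $L_x=H_x\cap\ker df_x$, a complex line. Let $E_x$ be its orthogonal complement in $H_x$ for the Levi form $\mathcal L_x$. Then $df_x:E_x\to\mathbb C^m$ is an isomorphism, and $T_xS=T_xM\oplus E_x$.

Choose a smooth retraction $\pi$ onto $M$ of a neighbourhood of $M$ in $S$, with $\ker d\pi_x=E_x$. Inverting $(\pi,f)$ gives coordinates $z=\Theta(x,w)$ on $S$, for $x$ near $\overline{M_0}$ and small $w\in\mathbb C^m$. They satisfy
$$\Theta(x,0)=x,\qquad f(\Theta(x,w))=w,\qquad \partial_w\Theta(x,0)\,\mathbb C^m=E_x,$$
where $\partial_w$ denotes the real differential in $w$. By the definition of $\tau$,
$$d\sigma=(1+O(|w|))\,d\tau(x)\,dw.\tag{5.1}$$

Let $z=\Theta(x,w)$ with $x\in M_0$ and $|w|\le R$. Call a vector *almost normal* at $z$ if it has the form $v_0+O(R)$, with $v_0\in E_x$ and $|v_0|\lesssim1$. The first partial derivatives of $\Theta$ in $w$ are almost normal. We claim that
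$$|\ell'(z,q)v|\lesssim d(z,q)^2+R\qquad(q\in\overline{M_0},\ v\text{ almost normal}).\tag{5.2}$$

Put $\xi=x-q$. Since $f(x)=f(q)=0$, we have $df_x(\xi)=O(|\xi|^2)$. Also $a_x(\xi)=O(d(x,q)^2)$. The map $(a_x,df_x)$ is onto $\mathbb C^{m+1}$ with kernel $L_x$, so $\xi$ lies within $O(d(x,q)^2)$ of $L_x$. As $v_0\in H_x$ is Levi-orthogonal to $L_x$, (3.4) gives $|\ell'(x,q)v_0|\lesssim d(x,q)^2$. Hence
$$|\ell'(z,q)v|\lesssim d(x,q)^2+R.$$

Next, $z-x$ has length $O(R)$ and lies within $O(R^2)$ of $H_x$. So $|a_q(z-x)|\lesssim R^2+R\,d(x,q)$, which gives $d(x,q)\lesssim d(z,q)+R$. This proves (5.2).

### Step 2. Two random holomorphic functions

Choose a maximal set $\Lambda\subset\overline{M_0}$ such that the balls $B(q,r)$, $q\in\Lambda$, are disjoint. By (3.2) and (3.3):

- each $x\in M_0$ has $d(x,q)\lesssim r$ for some $q\in\Lambda$;
- for $z\in\overline\Omega$ and $t\ge r$, at most $C(t/r)^{2n}$ points $q\in\Lambda$ satisfy $d(z,q)\le t$.

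The second property gives
$$\sum_{q\in\Lambda}(1+d(z,q)/r)^{-2n-1}\lesssim1\qquad(z\in\overline\Omega).\tag{5.3}$$

For coefficients $|c_{iq}|\le1$, define
$$\Phi_i(z)=\sum_{q\in\Lambda}c_{iq}\big(1+\ell(z,q)/r^2\big)^{-(n+k+1)}\quad(i=1,2),\qquad Y=\Phi_1\Phi_2 .$$
These functions lie in $\mathcal O$. Put $\Delta(z)=1+\min_{q\in\Lambda}d(z,q)/r$. By Lemma 3.1, $|1+\ell/r^2|\asymp(1+d/r)^2$. Using (5.3) and the fact that $f=0$ on $\Lambda$, we obtain on $\overline\Omega$
$$|\partial^\alpha\Phi_i|\lesssim r^{-2|\alpha|}\Delta^{-2k-1},\qquad|\partial^\alpha f_j|\lesssim r^{1-2|\alpha|}\Delta\qquad(|\alpha|\le l).\tag{5.4}$$
In particular $|\Phi_i|\lesssim1$.

For bounded $v\in H_z$, (3.4) gives $|\ell'(z,q)v|\lesssim d(z,q)$. Differentiating $\Phi_i$ and using this bound, (5.2) and (5.3), we get
$$|d\Phi_i(v)|\lesssim\begin{cases}r^{-1}&\text{for bounded }v\in H_z,\\ 1+R/r^2\lesssim r^{-6\varepsilon}&\text{for almost normal }v.\end{cases}\tag{5.5}$$
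Consequently
$$|Y(\Theta(x,w))-Y(x)|\lesssim r^{2-12\varepsilon}=o(s)\qquad(x\in M_0,\ |w|\le R).\tag{5.6}$$

Now choose the $c_{iq}$ independently and uniformly in the unit disc. Fix $x\in M_0$, and pick $q\in\Lambda$ with $d(x,q)\lesssim r$. Given the coefficients other than $c_{iq}$, the variable $\Phi_i(x)$ is uniform on a disc of radius $\gtrsim1$. So $\Phi_1(x)$ and $\Phi_2(x)$ are independent and bounded, and have bounded densities. It follows that
$$\mathbb P(|Y(x)|\le t)\lesssim t^2\log(1/t)\qquad(0<t<1/2).$$
By Fubini's theorem and Markov's inequality, we can fix the coefficients so that
$$\tau\{x\in M_0:|Y(x)|\le t\}\lesssim t^2\log(1/r)\qquad\text{for both }t=3s\text{ and }t=r^{1/2}.\tag{5.7}$$

### Step 3. The new triple and the new function

Put $\Psi_1=r^{-1+\varepsilon}\Phi_1$ and $\Psi_2=r^{-2+\varepsilon}\Phi_2$. Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
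$$f^*=\big(\Psi_1\Psi_2f_1-1,\ \Psi_1^2\Psi_2f_2-1,\ f_3,\dots,f_m\big),$$
$$\gamma^*=\gamma\Psi_1^3\Psi_2^2,\qquad\chi^*=\chi\,\beta(|Y|/s).$$

In the ring $\mathcal O/(f^*)$, the elements $\Psi_1,\Psi_2$ are units, $f_1=(\Psi_1\Psi_2)^{-1}$, and $f_2=(\Psi_1^2\Psi_2)^{-1}$. Hence all components of
$$\tilde f=\big(f_1-\Psi_1f_2,\ f_2-\Psi_2f_1^2,\ f_3,\dots,f_m\big)$$
belong to $(f^*)$. Write $F=\sum_{|\alpha|=k}u_\alpha f^\alpha$ with $u_\alpha\in\mathcal O$, and put
$$F^*=(1-\Psi_1\Psi_2f_1)\sum_{|\alpha|=k}u_\alpha\tilde f^\alpha\ \in\ (f^*)^{k+1}.$$

Give each $f_j$ weight $1$, give $\Psi_1$ weight $-1+\varepsilon$, and give $\Psi_2$ weight $-2+\varepsilon$. Every monomial in a component of $\tilde f$ has weight at least $\varepsilon$. The monomial $\Psi_1\Psi_2f_1$ has weight $-2+2\varepsilon$.

So $F^*-F$ is a sum of a fixed number of terms, each $\pm u_\alpha$ times a monomial of weight at least $k\varepsilon-2+2\varepsilon$. Each such monomial contains at least one factor $\Psi_i$ and at most $2k+1$ factors $f_j$. When we apply (5.4) and the Leibniz rule, the total power of $\Delta$ is therefore nonpositive. Thus
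$$\|F^*-F\|_{C^l(\overline\Omega)}\lesssim r^{k\varepsilon-2+2\varepsilon-2l}\le r^{2\varepsilon}\to0.$$

### Step 4. The new triple is a datum

Where $Y\neq0$, put $G=f-g$, with
$$g=\Big(\frac1{\Psi_1\Psi_2},\frac1{\Psi_1^2\Psi_2},0,\dots,0\Big)=\Big(\frac{r^{3-2\varepsilon}}{Y},\frac{r^{4-3\varepsilon}\Phi_2}{Y^2},0,\dots,0\Big).$$
There the components of $f^*$ are those of $G$ multiplied by units, and the product of these units is $\Psi_1^3\Psi_2^2$. Since the $\Phi_i$ are bounded,
$$|dg(v)|\lesssim\big(r^{3-2\varepsilon}|Y|^{-2}+r^{4-3\varepsilon}|Y|^{-3}\big)\max_i|d\Phi_i(v)|.\tag{5.8}$$
In particular, where $|Y|\ge s/4$,
$$|g|\lesssim r^{2-5\varepsilon}=o(R),\qquad|dg(v)|\lesssim r^{1-6\varepsilon}\max_i|d\Phi_i(v)|.\tag{5.9}$$

Let $M_r=\{x\in M_0:|Y(x)|>s/2\}$. For $x\in M_r$ and $|w|\le R$, (5.6) gives $|Y(\Theta(x,w))|\ge s/4$. By (5.9) and (5.5), the map $w\mapsto g(\Theta(x,w))$ sends the ball $|w|\le R$ into its interior, and its derivative is $O(r^{1-12\varepsilon})=o(1)$. It therefore has a unique fixed point $w(x)$, which depends smoothly on $x$. Put $z(x)=\Theta(x,w(x))$, so that $G(z(x))=0$.

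Every $z\in\operatorname{supp}\chi^*\cap\{f^*=0\}$ arises in this way. Indeed $|Y(z)|\ge s$, so $|f(z)|=|g(z)|<R$. As $z\in\operatorname{supp}\chi$, compactness shows that for small $r$ we have $z=\Theta(x,f(z))$ with $x\in M_0$. Then $x\in M_r$ by (5.6), and $z=z(x)$.

For $x\in M_r$, choose a unit vector $e_0\in L_x$. Let $e_1,\dots,e_m\in E_x$ be the vectors that $df_x$ sends to the standard basis of $\mathbb C^m$. Let $Z_j$ be the Euclidean orthogonal projection of $e_j$ to $H_{z(x)}$. Then $Z_j=e_j+O(R)$. So the $Z_j$ form a basis, and $Z_1,\dots,Z_m$ are almost normal. By (5.5) and (5.9), uniformly in $x$,
$$\big(dG_i(Z_j)\big)_{i,j=1}^m=I+o(1),\qquad|dG(Z_0)|\lesssim r^{-6\varepsilon}.\tag{5.10}$$
The first relation shows that $(f^*,\gamma^*,\chi^*)$ is a datum.

### Step 5. The new measure

By (4.2), $\mu^*=\gamma D(\chi^*,G)\delta_G$. In the coordinates $\Theta$ we have $G=w-g$ and $\partial_wG=I+o(1)$. By (5.1), $\delta_G$ on the graph $\{z(x)\}$ is the image of $(1+o(1))\tau$ under the injection $x\mapsto z(x)$. Thus $\mu^*$ is the image of $\omega_r\tau$, where
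$$\omega_r(x)=(1+o(1))\,\gamma(z(x))\,D(\chi^*,G)(z(x))\qquad(x\in M_r).$$
Put $\omega_r=0$ on $M_0\setminus M_r$.

The old measure is $\mu=\omega\tau$, with $\omega=\gamma D(\chi,f)$ bounded on $M_0$. Since $|z(x)-x|\lesssim R$, both assertions about $\mu^*$ follow once we prove
$$\omega_r\to\omega\quad\text{in }L^1(M_0,\tau).\tag{5.11}$$

By (4.1) and (5.10), at $z(x)$ we have
$$|D(\chi^*,G)|\lesssim|\bar\partial\chi^*(Z_0)|+r^{-6\varepsilon}\max_{j\ge1}|\bar\partial\chi^*(Z_j)|.\tag{5.12}$$
We split $M_r$ into three regions.

*Region 1: $|Y(x)|\le3s$.* We have $|\bar\partial\chi^*(Z_j)|\lesssim1+|dY(Z_j)|/s$. By (5.5) and (5.12),
$$|\omega_r|\lesssim\frac{r^{-1}+r^{-12\varepsilon}}s\lesssim\frac1{rs}.$$
By (5.7), the integral of $|\omega_r|$ over this region is $\lesssim(s/r)\log(1/r)=r^\varepsilon\log(1/r)$, which tends to zero.

*Region 2: $3s<|Y(x)|\le r^{1/2}$.* By (5.6), $\chi^*=\chi$ near $z(x)$, so $|\omega_r|\lesssim r^{-6\varepsilon}$. By (5.7), the integral of $|\omega_r|$ is $\lesssim r^{1-6\varepsilon}\log(1/r)$, which tends to zero.

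*Region 3: $|Y(x)|>r^{1/2}$.* Again $\chi^*=\chi$ near $z(x)$. Now (5.8) and (5.5) give $|dg(Z_0)|\lesssim r^{1-2\varepsilon}$, so $dG(Z_0)=o(1)$. Hence the matrix in (4.1) for $(\chi^*,G)$ in the basis $(Z_j)$ differs by $o(1)$ from the matrix for $(\chi,f)$ in the basis $(e_j)$. The bases $(e_j)$ range over a compact set of frames, so the factors $\kappa$ also differ by $o(1)$. Thus $\omega_r-\omega\to0$ uniformly on this region.

By (5.7), the complement of Region 3 in $M_0$ has $\tau$-measure tending to zero. This proves (5.11) and the proposition. ∎

## 6. Proofs of Theorems C(b) and B

### Proof of Theorem C(b)

Choose a complex affine map $f^{(0)}:\mathbb C^n\to\mathbb C^m$ that vanishes at $q_0$ and whose differential maps $H_{q_0}$ onto $\mathbb C^m$. Take $\gamma=1$. Take $\chi$ supported close to $q_0$, with $\bar\partial\chi\ne0$ on the line $H_{q_0}\cap\ker df^{(0)}$. This is a datum, and its measure $\mu_0$ is nonzero by (4.1).

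Put $F_0=(f_1^{(0)})^{40}$. Fix $p\in\Omega$ with $F_0(p)\ne0$, and $\psi\in C(S)$ with $|\int\psi\,d\mu_0|>1$.

Apply Proposition 5.1 repeatedly. At stage $j$ use $k=40+j$, $l=\lfloor j/40\rfloor$, and a sufficiently small $r$. We obtain data with maps $f^{(j)}$ and measures $\mu_j$, and functions $F_j\in(f^{(j)})^{40+j}$, such that
$$\|F_{j+1}-F_j\|_{C^{\lfloor j/40\rfloor}(\overline\Omega)}<2^{-j},\qquad|F_j(p)|>\tfrac12|F_0(p)|,$$
$$\|\mu_j\|<\|\mu_0\|+1,\qquad\Big|\int\psi\,d\mu_j\Big|>1 .$$
The $F_j$ converge in $C^\infty(\overline\Omega)$ to some $F\in A^\infty(\Omega)$ with $F(p)\neq0$. A subsequence of the $\mu_j$ converges weak$^*$ to a measure $\mu\ne0$. By Lemma 4.1, $\mu$ annihilates $\mathcal O$.

Each $x\in\operatorname{supp}\mu$ is a limit of points $x_j\in\operatorname{supp}\mu_j$ along this subsequence. Since $f^{(j)}(x_j)=0$, we have $\partial^\alpha F_j(x_j)=0$ for $|\alpha|<40+j$. Hence $\partial^\alpha F(x)=0$ for every $\alpha$. ∎

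### Proof of Theorem B

Take $\mu$ and $F$ from Theorem C(b), and put $K=\operatorname{supp}\mu$. If $h$ is constant on $K$, then $\mu$ annihilates $[z,h]_{b\Omega}$. So it suffices to find maps of the two required kinds that are constant on $K$.

**An injective immersion.** Let $J$ be the Fréchet space of functions in $A^\infty(\Omega)$ that vanish on $K$. It contains every derivative of $F$, so its elements have no common zero in $\Omega$. By Baire's theorem, for each countable subset of $\Omega$ some element of $J$ vanishes at none of its points.

Choose $G_0,\dots,G_n\in J$ successively, so that $G_i$ is nonzero at some point of each irreducible component of $\Omega\cap\{G_0=\dots=G_{i-1}=0\}$. The dimension of the common zero set drops at each step, until the set is empty. So $G_0,\dots,G_n$ have no common zero in $\Omega$. Put
$$\Gamma=(G_i,\ z_1G_i,\dots,z_nG_i)_{i=0}^n:\overline\Omega\to\mathbb C^{(n+1)^2}.$$
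This map vanishes on $K$. It is an injective immersion of $\Omega$, because $z_j=(z_jG_i)/G_i$ wherever $G_i\ne0$. Thus $h=\overline\Gamma$ proves the second assertion.

**Reduction to $n$ functions.** Let $\mathcal P$ be the space of polynomial maps $\mathbb C^{(n+1)^2}\to\mathbb C^n$ of degree at most $n$. Such maps take arbitrary prescribed values at any $n+1$ distinct points.

Fix an index $j$ and distinct $c_0,\dots,c_n\in\mathbb Q+i\mathbb Q$. Consider all tuples $(x_0,\dots,x_n,Q)$ with $x_i\in\Omega\cap\{z_j=c_i\}$, $Q\in\mathcal P$, and
$$Q(\Gamma(x_0))=\dots=Q(\Gamma(x_n)).$$
The points $\Gamma(x_i)$ are distinct, so these are $n^2$ independent linear conditions on $Q$. The tuples therefore form a complex manifold, possibly empty, of dimension
$$(n+1)(n-1)+\dim\mathcal P-n^2=\dim\mathcal P-1.$$
Its projection to $\mathcal P$ has measure zero. Choose $Q$ outside these countably many null sets.

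A non-discrete fibre of $Q\circ\Gamma$ in $\Omega$ would contain a nonconstant analytic disc. Some coordinate $z_j$ would be an open map on that disc, and so would take $n+1$ distinct values in $\mathbb Q+i\mathbb Q$. This contradicts the choice of $Q$.

Hence $h=\overline{Q\circ\Gamma}$ has discrete fibres in $\Omega$, and it is constant on $K$. ∎
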